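\documentclass[final,1p,times]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\times}
\newcommand{\bs}{\backslash}
\newcommand{\inv}{^{-1}}
\newcommand{\longra}{\longrightarrow}

\begin{document}

\begin{frontmatter}

\title{Classifying spaces for proper actions of any topological group}
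\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palais (1960) and Bredon (1972) classified the actions of a compact Lie group with a given orbit space by stratified-homotopy classes of maps. Khan (2022) did the same for proper actions of any Lie group over a metrizable orbit space.
We prove such a classification for every Hausdorff topological group, every set of compact subgroups, and every hereditarily paracompact orbit space.
In general the homotopies must be strict: their tracks lift to paths of constant isotropy.

We also study when ordinary stratified homotopies suffice and when all paracompact orbit spaces can be allowed.
For spaces isovariantly covered by tubes, each question is answered by a necessary and sufficient condition on the subgroups.
In particular, the literal extension of Khan's theorem is false for $\Q_p \rtimes \Z$, and the covering homotopy theorem is false for circle actions on compact Hausdorff spaces.
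\end{abstract}

\end{frontmatter}

\section*{Introduction}

In this paper topological groups are Hausdorff, subgroups are closed, and actions are on the right.
Fix a topological group $G$ and a subset $\cF$ of the set $\cpt(G)$ of its compact subgroups.
In the spirit of Baum--Connes--Higson \cite{BCH} and Biller \cite{Biller}, call a Hausdorff $G$-space \emph{proper} if it is covered by open tubes $S \x_K G$ with $K$ compact.
This includes principal bundles for any group and Palais-proper actions of locally compact groups.
The problem is to classify the proper $G$-spaces with a given orbit space $B$ and with isotropy conjugate into $\cF$.

Milnor (1956) and Dold (1963) solved it for $\cF = \{1\}$, any $G$, and paracompact $B$ \cite{Milnor,Dold}.
Palais (1960) and Bredon (1972) solved it for compact Lie $G$, finite $\cF$, and finite-dimensional metrizable $B$ \cite{Palais60,Bredon}.
Ageev \cite{Ageev1,Ageev2} and Ageev--Repov\v{s} \cite{AR} developed the classification for compact groups through isovariant extensors, and we claim no novelty for compact groups acting on metrizable spaces.
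Khan (2022) reached all Lie groups, for metrizable $B$ \cite[4.7]{Khan}.
For general $G$ he built, after Segal \cite{Segal}, a non-Hausdorff model $\sE_\cF^\kappa G$. It comes with classifying maps but without a theorem that their homotopy classes classify.

Our main theorem (\ref{thm:main}) removes every restriction on $G$ and allows every hereditarily paracompact $B$.
There is one $G$-space $\sP$, independent of $B$, such that pullback is a bijection from \emph{strict} homotopy classes of maps $B \longra \sP/G$ to isomorphism classes of proper $G$-spaces over $B$ with isotropy conjugate into $\cF$.
Strict means that each track lifts to a path of constant isotropy.
For Lie groups and for almost connected locally compact groups, this is the usual stratified homotopy.
There is also a Tikhonov model, valid for all metrizable $B$ and for hereditarily paracompact $B$ of bounded weight.

One would like to use ordinary stratified homotopy for all $G$, and to allow all paracompact $B$.
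Neither is possible, and the obstructions are the failures of the following two conditions.
\begin{itemize}
\item[(I)] No member of $\cF$ is conjugate in $G$ to a proper subgroup of itself.
\item[(II)] The group $N_K(H)/H$ is totally disconnected whenever $H \leqslant K$ and both $H$ and $K$ are conjugate to members of $\cF$.
\end{itemize}
Consider the spaces isovariantly covered by $\cF$-tubes, which for Lie $G$ is no restriction.
Khan's model classifies them by stratified homotopy over hereditarily paracompact bases if (I) holds, and over paracompact bases of weight $\leqslant \kappa$ if (II) holds too (\ref{thm:exact}).
When the relevant condition fails, no model works (\ref{cor:iff}).
For locally compact $G$, compactness of the isotropy cannot be dropped either (\ref{prop:noncompact}).

The main tool is a covering homotopy theorem for any $G$ (\ref{thm:product}).
Its proof makes the Palais--Bredon induction relative to a normal Lie subgroup.
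It then passes to all compact groups by Zorn's lemma, as in the Madison--Mostert proof that coset projections are fibrations (see \cite{KM}).
No equivariant ANR theory is used.

\section{Preliminaries}

Write $I := [0,1]$, and write $wB$ for the weight of $B$.
Paracompact spaces are Hausdorff.
A map is \textbf{perfect} if it is closed with compact fibers.
A map $f$ into a Hausdorff space is perfect as soon as some composite $g \circ f$ is \cite[I:10.1, Proposition~5]{Bourbaki}.

\subsection{Tubes}

\begin{defn}
A \textbf{$G$-space over} a Hausdorff space $B$ is a Hausdorff $G$-space $X$ with an open surjection $p: X \longra B$ whose fibers are the orbits.
Write $X|A := p\inv(A)$, which is a $G$-space over $A$.
An \textbf{isomorphism} is a $G$-homeomorphism over $\id_B$.

An \textbf{$H$-chart} is a $G$-map $q: X|U \longra H \bs G$ with $U$ open.
Its domain is an \textbf{$H$-tube}, and $q\inv(H)$ is its \textbf{slice}.
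We call $X$ \textbf{proper} if it is covered by tubes with compact groups, and \textbf{of type $\cF$} if each isotropy group $G_x$ is conjugate to a member of $\cF$.
As in \cite[1.3]{Khan}, $X$ is \textbf{isovariantly covered by $\cF$-tubes} if each $x$ lies in an $H$-tube with $H \in \cF$ conjugate to $G_x$.
A $G$-map $\phi$ is \textbf{isovariant} if $G_{\phi(x)} = G_x$ for all $x$.
\end{defn}

\begin{lem}\label{lem:tube}
Let $S$ be the slice of an $H$-chart $q$ over $U$.
The action map $\mu: S \x G \longra X|U$ is an open surjection, and it is perfect if $H$ is compact.
Hence $X|U \cong S \x_H G$, the slice is an $H$-space over $U$ with $H_s = G_s$, and each $H$-map from $S$ to a $G$-space extends to a $G$-map on $X|U$.
\end{lem}

\begin{proof}
The map $(s,g) \mapsto (sg,g)$ identifies $S \x G$ with $\{(x,g) \mid q(x) = Hg\}$.
So $\mu$ is a pullback of $G \longra H \bs G$, which is open, and is perfect for compact $H$.
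The rest follows formally.
\end{proof}

Let $K$ be a compact group and $S$ a $K$-space over $B$.
Then $S \longra B$ is perfect.
For $N$ normal in $K$, the quotient $S/N$ is a $K$-space over $B$ and $S \longra S/N$ is perfect \cite[I:3.1]{Bredon}.

Write $\cN(K)$ for the set of normal subgroups $M$ with $K/M$ a Lie group.
It is closed under finite intersections, and by Peter--Weyl its intersection is trivial.
So $\bigcap_M HM = H$ for each $H \leqslant K$.
A compact Lie group is not isomorphic to a proper subgroup of itself, as one sees from the dimension and the number of components.
It has countably many conjugacy classes of subgroups \cite[1.7.27]{Palais60}.

\begin{lem}[Mostow]\label{lem:slice}
Let $K$ be compact, and let $S$ be a $K$-space over an open subset of a paracompact space.
For $s \in S$ and $M \in \cN(K)$, some $K_sM$-chart has $s$ in its slice.
\end{lem}

\begin{proof}
Over a paracompact neighborhood of $p(s)$, the space $S/M$ is paracompact, being a Hausdorff perfect preimage.
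So it is Tikhonov, and the slice theorem for the compact Lie group $K/M$ applies \cite[II:5.4]{Bredon}.
\end{proof}

\begin{lem}\label{lem:iso}
An isovariant map $\phi: X \longra X'$ over $\id_B$ between proper $G$-spaces over $B$ is an isomorphism.
\end{lem}

\begin{proof}
It is bijective.
Let $q$ be a $K$-chart of $X'$ over $U$, with $K$ compact and slice $S'$.
Let $S$ be the slice of $q\phi$.
As $S \longra U$ is perfect, the bijection $S \longra S'$ is closed, hence a homeomorphism.
Now apply Lemma~\ref{lem:tube}.
\end{proof}

\begin{rem}\label{rem:Palais}
Let $G$ be locally compact and $B$ paracompact.
Then the proper $G$-spaces over $B$ are the Tikhonov ones that are proper in the sense of Palais \cite{Palais61}.
Indeed, the latter are covered by tubes with compact groups, by the approximate slice theorem \cite{Abels}, \cite[\S5]{Antonyan}.
Conversely, let $q$ be a chart with compact group over $U$, and let $A \subseteq U$ be closed in $B$.
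Then $X|A$ is Tikhonov, and $q\inv(Q) \cap X|A$ is small in Palais' sense for each compact $Q$.
If $G$ is Lie, Lemma~\ref{lem:slice} with $M=1$ shows that proper spaces of type $\cF$ are isovariantly covered by $\cF$-tubes.
\end{rem}

\subsection{Conjugacy in compact groups}

\begin{lem}\label{lem:conj}
Let $H$ and $K$ be compact subgroups of $G$.
\begin{itemize}
\item[(1)] Subgroups $L, L' \leqslant K$ are conjugate in $K$ if $LM$ and $L'M$ are, for all $M$ in a downward directed subset of $\cN(K)$ with trivial intersection.
\item[(2)] Let $Z \longra J$ be a quotient map onto a connected space, and let $z \mapsto g_z \in G$ be continuous with $g_z H g_z\inv \leqslant K$.
If the $K$-conjugacy class of $g_z H g_z\inv$ depends only on the image of $z$ in $J$, then it is constant.
\end{itemize}
\end{lem}

\begin{proof}
(1) The nonempty compact sets $\{k \in K \mid k\inv LM k = L'M\}$ are directed downward.
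A common point conjugates $L$ to $L'$.

(2) Let $M \in \cN(K)$, and give $K/M$ a bi-invariant metric.
The Hausdorff distance, minimized over conjugates, makes the conjugacy classes of subgroups of $K/M$ into a countable metric space.
Since $H$ is compact, the class of $g_z H g_z\inv M/M$ is a continuous function on $Z$, hence on $J$.
A connected countable metric space is a point, so this function is constant.
Apply (1).
\end{proof}

\begin{lem}\label{lem:Weyl}
Let $K$ be compact, $H \leqslant K$, and $M$ normal in $K$.
If $N_K(H)/H$ is totally disconnected, then so is $N_K(HM)/HM$.
\end{lem}

\begin{proof}
Let $P^0$ be the identity component of $P := N_K(HM)$.
For $g \in P^0$, the group $gHg\inv$ lies in $HM$, and it is conjugate there to $H$ by Lemma~\ref{lem:conj}(2).
So $P^0 \subseteq HM \cdot N_K(H)$.
Thus the connected image of $P^0$ in $P/HM$ lies in the image of the profinite group $N_K(H)/H$, and must be trivial.
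Therefore $P/HM$ is a quotient of the profinite group $P/P^0$.
\end{proof}

\subsection{The models}

Let $\Omega$ be a $G$-space.
Its \textbf{indiscrete cone} $c\Omega$ is $\Omega \sqcup \{0\}$, whose open sets are those of $\Omega$ and the whole set.
Its \textbf{coarse cone} $C\Omega$ is $(\Omega \x (0,1]) \sqcup \{0\}$, with the coarsest topology making the radius $C\Omega \longra I$ and the projection $C\Omega - \{0\} \longra \Omega$ continuous.
Let $D$ denote either $c$ or $C$.
There is a continuous equivariant scaling $I \x D\Omega \longra D\Omega$, written $(t,z) \mapsto tz$.
For $C$ it multiplies the radius by $t$.
For $c$ it is given by $0z := 0$ and $tz := z$ if $t>0$.

\begin{defn}\label{defn:models}
Write $\cF \bs G := \bigsqcup_{H \in \cF} H \bs G$, and similarly $\cpt(G) \bs G$.
For an infinite cardinal $\kappa$, define the following subspaces of the product $G$-spaces:
\begin{align*}
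\sE = \sE_\cF^\kappa G &:= \{ e \in (D(\cF \bs G))^\kappa \mid \exists i : e_i \neq 0 \text{ and } G_e = G_{e_i} \},\\
\sP = \sP_\cF^\kappa G &:= \{ e \in (D(\cpt(G) \bs G))^\kappa \mid e \neq 0 \text{ and } G_e \text{ is conjugate into } \cF \}.
\end{align*}
We always assume $\kappa \geqslant \card\,\cF$ when using $\sE$, and $\kappa \geqslant \card\,\cpt(G)$ when using $\sP$.
A paracompact space $B$ is \textbf{admissible} if $wB \leqslant \kappa$, or if $B$ is perfectly normal (for instance metrizable), or if $D=c$ and $B$ is hereditarily paracompact.
\end{defn}

For $D=c$, the space $\sE$ is Khan's model \cite[1.4]{Khan}, and $\sP$ is a subspace of his $E^\kappa_{\cpt} G$.

Let $E$ be $\sE$ or $\sP$, and let $f: B \longra E/G$ be a map from a Hausdorff space.
The pullback $f^*E := \{(b,e) \mid f(b) = eG\}$ is Hausdorff, because distinct points of one orbit of $E$ differ in a coordinate where both are nonzero.
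The nonzero coordinates provide charts.
So $f^*E$ is a proper $G$-space over $B$ of type $\cF$, and $f^*\sE$ is isovariantly covered by $\cF$-tubes.

For $D=C$, the space $E$ is Tikhonov.
So is $E/G$, since it is covered by cozero sets of the form $S/K$ with $S$ Tikhonov and $K$ compact.

\section{Classifying maps: existence}

\begin{thm}\label{thm:exist}
Let $X$ be a proper $G$-space of type $\cF$ over an admissible space $B$.
Then there is an isovariant map $X \longra \sP$.
If (I) holds and $X$ is isovariantly covered by $\cF$-tubes, then there is also an isovariant map $X \longra \sE$.
In each case, $X$ is isomorphic to the pullback along the induced map of orbit spaces.
\end{thm}

The number of charts is controlled by a version of Milnor's countability trick.

\begin{lem}\label{lem:few}
Let $L \leqslant \Gamma$ be topological groups, and let $Z$ be a $\Gamma$-space over an open subset of an admissible space $B$.
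The union of all $L$-tubes of $Z$ is a union of at most $\kappa$ of them.
If $D=C$, these can be taken over cozero sets of $B$.
\end{lem}

\begin{proof}
If $wB \leqslant \kappa$, use a base of at most $\kappa$ cozero sets.
Otherwise $B$ is hereditarily paracompact, as perfectly normal paracompact spaces are.
Then the cover of the union by tubes has an open $\sigma$-discrete refinement downstairs \cite[5.1.12]{Engelking}, and a disjoint union of $L$-tubes is an $L$-tube.
If $B$ is perfectly normal, all open sets are cozero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
An $H$-chart $q$ over $U$ extends by $0$ to a $G$-map $X \longra D(H \bs G)$.
If $D=C$, we take as radius a function $B \longra I$ with cozero set $U$.
So any family of at most $\kappa$ such charts, padded by zero coordinates, defines a $G$-map $\Phi$ to the product in Definition~\ref{defn:models}.

For $\sE$, use the charts given by Lemma~\ref{lem:few} for each $H \in \cF$.
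Each $x$ lies in the domain of a chosen $H$-chart $q$ with $H$ conjugate to $G_x$.
Then $G_x \leqslant G_{q(x)}$ are conjugate, so they are equal by (I).
Thus $\Phi$ is an isovariant map to $\sE$.

For $\sP$, apply Lemma~\ref{lem:few} to each $K \in \cpt(G)$ and obtain at most $\kappa$ charts covering $X$.
For each of these, with group $K$ and slice $S$, and for each $L \leqslant K$, apply the lemma to the $L$-tubes of the $K$-space $S$.
Extend the resulting maps into $L \bs K \subseteq L \bs G$ to charts of $X$ by Lemma~\ref{lem:tube}.
There are at most $\kappa$ charts in all.

Let $s \in S$ and $M \in \cN(K)$, and put $L := K_sM$.
By Lemma~\ref{lem:slice}, one of the chosen $L$-charts is defined at $s$, with some value $Lk$ where $k \in K$.
The isotropy group $k\inv Lk$ of this value contains $K_s$ and $M$, hence $L$.
It equals $L$, since $L/M$ is a compact Lie group.
Therefore
\[
G_s ~\leqslant~ G_{\Phi(s)} ~\leqslant~ \bigcap_{M \in \cN(K)} K_sM ~=~ G_s.
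\]
Every orbit meets one of the slices $S$, so $\Phi$ is an isovariant map to $\sP$.

In both cases $x \mapsto (p(x),\Phi(x))$ is an isomorphism onto the pullback, by Lemma~\ref{lem:iso}.
\end{proof}

\section{Classifying maps: uniqueness, I}

\subsection{Strict homotopies}

\begin{defn}
A $G$-space $X$ over $B \x I$ is \textbf{stratified} if its orbit type is constant on each segment $\{b\} \x I$.
It is \textbf{strict} if over each segment it has a continuous section with constant isotropy group; no continuity in $b$ is required.
Its \textbf{ends} are $X_0$ and $X_1$, where $X_t := X|(B \x \{t\})$.
A homotopy $h: B \x I \longra E/G$ is \textbf{stratified} or \textbf{strict} if $h^*E$ is.
\end{defn}

So $h$ is strict if and only if each track lifts to a path in $E$ with constant isotropy.
Such lifts can be concatenated after translation by $G$, so strict homotopy is an equivalence relation.
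We use the same terms for other compact intervals in place of $I$.

\begin{thm}\label{thm:homotopy}
Let $E$ be $\sE$ or $\sP$, and let $f, g: B \longra E/G$ be maps from a Hausdorff space.
If $f^*E$ and $g^*E$ are isomorphic, then $f$ and $g$ are strictly homotopic.
\end{thm}

The proof is the coordinate shift known for principal bundles \cite[4:12]{Husemoller}.

\begin{proof}
The isomorphism gives isovariant maps $\Phi, \Psi: f^*E \longra E$ that cover $f$ and $g$.
It suffices to join them by an isovariant homotopy, since this descends to a strict one.

Identify $\kappa$ with $\kappa \x \N$, and write $e \in E$ as a sequence $(e_0,e_1,\ldots)$ of $\kappa$-tuples.
For $n \geqslant 0$ put
\[
\sigma_n(e,t) ~:=~ (e_0, \ldots, e_{n-1},~ te_n,~ (1-t)e_n,~ te_{n+1},~ (1-t)e_{n+1},~ \ldots).
\]
Each nonzero coordinate of $e$ survives with a positive scalar, so $\sigma_n$ is an isovariant homotopy in $E$.
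Also $\sigma_n(e,1) = \sigma_{n+1}(e,0)$.
Run $\sigma_n$ on $[1-2^{-n}, 1-2^{-n-1}]$, and take the identity at time $1$.
The result is continuous, because the $m$-th entry equals $e_m$ from time $1-2^{-m-1}$ on.
Hence $\sigma_0(-,0)$ and $\sigma_0(-,1)$ are isovariantly homotopic to the identity.
Finally,
\[
(t\Phi_0,~ (1-t)\Psi_0,~ t\Phi_1,~ (1-t)\Psi_1,~ \ldots)
\]
is an isovariant homotopy in $E$ from $\sigma_0(\Psi,0)$ to $\sigma_0(\Phi,1)$.
\end{proof}

\subsection{Orbit types in a slice}

Subgroups of $K$ that are conjugate in $G$ need not be conjugate in $K$.
This is what separates strict from stratified.

\begin{lem}\label{lem:constant}
Let $K \in \cpt(G)$.
Let $S$ be a $K$-space over a compact interval $J$ whose isotropy groups are all conjugate in $G$ to one group $H$.
They are all conjugate in $K$ in each of these cases:
\begin{itemize}
\item[(1)] $S \x_K G$ has a section over $J$ with constant isotropy;
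\item[(2)] the continuous homomorphisms from $G$ to Lie groups separate points;
\item[(3)] $G$ is $\sigma$-compact, and $H$ is not conjugate to a proper subgroup of itself.
\end{itemize}
\end{lem}

\begin{proof}
By the \emph{type} of $t \in J$ we mean the $K$-conjugacy class of the isotropy groups over $t$.

(1) Let $\gamma$ be the section; we may assume its isotropy group is $H$.
By Lemma~\ref{lem:tube}, the set $Z := \{(s,g) \in S \x G \mid sg \in \gamma(J)\}$ is compact and maps onto $J$.
On $Z$ we have $K_s = gHg\inv$.
Apply Lemma~\ref{lem:conj}(2).

(2) Let $\rho$ be a homomorphism to a Lie group, and put $M := K \cap \ker\rho \in \cN(K)$.
All the groups $K_sM/M$ are isomorphic to $\rho(H)$.
By Lemma~\ref{lem:slice}, for $s'$ near $s$ the group $K_{s'}M/M$ is conjugate in $K/M$ to a subgroup of $K_sM/M$, hence to all of it.
So the $K$-conjugacy class of $K_sM$ is locally constant on $J$, hence constant.
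These $M$ are directed with trivial intersection, so Lemma~\ref{lem:conj}(1) applies.

(3) Write $G = \bigcup_n Q_n$ with each $Q_n$ compact.
As $S$ is compact, so is
\[
Z_n ~:=~ \{(s,g) \in S \x Q_n \mid gHg\inv \leqslant K_s\}.
\]
By hypothesis $gHg\inv = K_s$ on $Z_n$.
The images $A_n \subseteq J$ of the $Z_n$ are closed and cover $J$, and whether $t \in A_n$ depends only on the type of $t$.
By Lemma~\ref{lem:conj}(2), the type is constant on each interval contained in $A_n$.

Let $R$ be the closed set of points near which the type is not constant, and suppose $R \neq \emptyset$.
By Baire's theorem, there are $n$ and an interval $J'$, open in $J$, with $\emptyset \neq J' \cap R \subseteq A_n$.
Each component of $J'-R$ has a constant type, say that of $H' \leqslant K$, and has an endpoint in $J' \cap R$.
The fixed set of $H'$ in $S$ has closed image in $J$, so some isotropy group over that endpoint contains $H'$.
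By hypothesis it equals $H'$.
Thus the component has the type of a point of $A_n$, and so $J' \subseteq A_n$.
Then the type is constant on $J'$, contrary to $J' \cap R \neq \emptyset$.
Hence $R = \emptyset$.
\end{proof}

\section{Classifying maps: uniqueness, II}

Let $X$ be a $G$-space over $B \x I$, let $A \subseteq B$, and let $J = [a,a'] \subseteq I$.
A \textbf{trivialization} over $A \x J$ is an isomorphism $\phi: (X_a|A) \x J \longra X|(A \x J)$ with $\phi(x,a)=x$.
It \textbf{respects} a function $\eta$ on $X$ if $\eta\phi(x,t) = \eta(x)$ for all $x$ and $t$.

\begin{thm}[Covering homotopy]\label{thm:product}
Let $G$ be any topological group, $B$ a paracompact space, and $X$ a strict proper $G$-space over $B \x I$.
Then $X$ has a trivialization over $B \x I$ under each of these hypotheses:
\begin{itemize}
\item[(a)] $B$ is hereditarily paracompact;
\item[(b)] every isotropy group is totally disconnected;
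\item[(c)] $X$ is covered by tubes with compact groups $K$ such that $N_K(H)/H$ is totally disconnected for every isotropy group $H$ of the slice.
\end{itemize}
\end{thm}

Case (a) is \cite[II:7.1]{Bredon} for compact Lie groups and \cite[4.1]{Khan} for Lie groups.
We need three lemmas.
The first is the usual gluing argument for bundles \cite[4:9]{Husemoller}.

\begin{lem}\label{lem:glue}
Let $X$ be a proper $G$-space over $B \x I$, and let $\eta$ be a function on $X$.
Suppose each point of $B \x I$ has a neighborhood $A \x J$ with a trivialization respecting $\eta$.
Then each $b \in B$ has an open neighborhood $U$ with such a trivialization over $U \x I$.
If $B$ is paracompact, there is one over $B \x I$.
\end{lem}

\begin{proof}
Trivializations respecting $\eta$ can be restricted to subintervals and composed over adjacent intervals.
So the first assertion follows from the compactness of $I$.

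For the second, choose a locally finite open cover $\{U_i\}$ with trivializations $\phi_i$ over $U_i \x I$.
Choose functions $u_i: B \longra I$ with closed supports in $U_i$ and $\max_i u_i = 1$.
Define $r_i: X \longra X$ to be the identity off $U_i \x I$, and for $x \in X_0$ over $b \in U_i$ put
\[
r_i(\phi_i(x,t)) ~:=~ \phi_i(x, \min\{t, 1-u_i(b)\}).
\]
Each $r_i$ is continuous and isovariant, fixes $X_0$, and preserves $\eta$ and the $B$-coordinate.
Their composite in a fixed linear order is locally a finite composite, and it is a retraction $r: X \longra X_0$.
Together with the $I$-coordinate, $r$ gives an isovariant map $X \longra X_0 \x I$ over $B \x I$.
By Lemma~\ref{lem:iso} this has an inverse, which is the required trivialization.
\end{proof}

In the next two lemmas, $K$ is compact, $B$ is paracompact, and $S$ is a stratified $K$-space over $B \x I$.
We assume (a), or (b), or
\begin{itemize}
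\item[(c$'$)] $N_K(H)/H$ is totally disconnected for every isotropy group $H$ of $S$.
\end{itemize}
Each hypothesis passes to slices over closed subsets of $B$.
Each also passes to quotients by normal subgroups, by Lemma~\ref{lem:Weyl} in the case of (c$'$).

\begin{lem}\label{lem:Lie}
Let $N$ be a normal subgroup of $K$ that is a Lie group.
Let $Y$ be a $K$-space over $B$, and let $\pi: S \longra Y \x I$ be a $K$-map over $B \x I$ inducing an isomorphism $S/N \cong Y \x I$.
Write $\eta: S \longra Y$ for its first coordinate.
Then $S$ has a trivialization respecting $\eta$.
\end{lem}

\begin{proof}
We induct on the pair $(\dim N, \card\,\pi_0N)$ in lexicographic order, for all $K$, $B$, $S$ at once.
As $N$ is normal and $S$ is stratified, the $N$-fixed set is $S|(F \x I)$ for a closed set $F \subseteq B$.
If $N=1$ then $F=B$, and only Step~3 is needed.

\emph{Step 1: local trivializations off $F$.}
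Let $s \in S$ lie over $(b,t)$ with $b \notin F$.
Since $N \nleqslant K_s$, there is $M \in \cN(K)$ with $N \nleqslant L := K_sM$.
The isotropy group of $y := \eta(s)$ is $K_sN$, so $P := LN$ equals $K_yM$.
By Lemma~\ref{lem:slice}, there is a $P$-chart of $Y$ over some open $U \ni b$ whose slice $Y'$ contains $y$.
Then $S' := \eta\inv(Y')$ is the slice of a $P$-chart of $S$ over $U \x I$, and $s \in S'$.

Apply Lemma~\ref{lem:slice} again, to the $P$-space $S'$ and $M \in \cN(P)$.
We get an $L$-chart of $S'$ defined over a neighborhood $A \x J$ of $(b,t)$, where $A \subseteq U-F$ is closed in $B$ and $J$ is a compact interval.
Let $S''$ be its slice over $A \x J$.
Then $S|(A \x J) \cong S'' \x_L K$.
The $L$-space $S''$ is stratified, by Lemma~\ref{lem:constant}(2) for the ambient group $K$.

As $N$ acts trivially on $Y$ and $P = LN$, the space $Y'|A$ is an $L$-space over $A$.
For $z \in S''$, the isotropy group of $\pi(z)$ in $L$ is $L \cap K_zN = K_z(L \cap N)$.
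So $\pi$ induces an isovariant $L$-map
\[
S''/(L \cap N) \longra (Y'|A) \x J,
\]
which is an isomorphism by Lemma~\ref{lem:iso}.
Now $L \cap N$ is normal in $L$ and is a proper subgroup of $N$.
By induction, $S''$ has a trivialization respecting $\eta$.
Applying $- \x_L K$ gives a trivialization of $S$ over $A \x J$, which respects $\eta$ by equivariance.

\emph{Step 2: gluing over $B-F$.}
If $B-F$ is paracompact, Lemma~\ref{lem:glue} gives a trivialization over $(B-F) \x I$ respecting $\eta$.
This covers (a).
It also covers (b) when $\dim N>0$, because then $F = \emptyset$.

In the remaining cases, $N$ is finite or (c$'$) holds.
Let $\phi$ and $\phi'$ be two trivializations over a segment $\{b\} \x I$ that respect $\eta$, and let $s \in S_0$ lie over $b$, with isotropy group $H$.
Then $\phi\inv\phi'(s,t) = (\gamma(t),t)$ for a path $\gamma$ in $sK$ starting at $s$.
This path lies both in $sN$ and in $sN_K(H) \approx N_K(H)/H$, and one of these sets is totally disconnected.
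So $\gamma$ is constant, and $\phi=\phi'$.
Hence the trivializations over the sets $U \x I$ from Lemma~\ref{lem:glue} agree on overlaps.
Again we obtain one over $(B-F) \x I$.

\emph{Step 3: extension across $F$.}
Call this trivialization $\phi$.
For $s \in S_0|F$, define $\phi(s,t)$ to be the only point of $\pi\inv(\eta(s),t)$.
The resulting function $\phi: S_0 \x I \longra S$ is isovariant, and $\pi\phi(s,t) = (\eta(s),t)$ everywhere.
Since $\pi$ is closed, every neighborhood of a one-point fiber contains the preimage of a neighborhood of its image.
So $\phi$ is also continuous at the points over $F \x I$.
By Lemma~\ref{lem:iso}, it is a trivialization.
\end{proof}

\begin{lem}\label{lem:compact}
The $K$-space $S$ has a trivialization over $B \x I$.
\end{lem}

\begin{proof}
Consider the pairs $(N,\theta)$, with $N$ normal in $K$ and $\theta$ a trivialization of $S/N$.
There is one with $N=K$.
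Put $(N,\theta) \preccurlyeq (N',\theta')$ if $N' \leqslant N$ and $\theta'$ covers $\theta$.

Let $\{(N_\alpha,\theta_\alpha)\}$ be a nonempty chain, and put $N := \bigcap N_\alpha$.
The map $S/N \longra \varprojlim S/N_\alpha$ is bijective by compactness, and it is closed because $S/N \longra B \x I$ is perfect.
So it is a homeomorphism, and likewise for $S_0$.
Thus $(N, \varprojlim \theta_\alpha)$ is an upper bound of the chain.

By Zorn's lemma, there is a maximal pair $(N,\theta)$.
If $N \neq 1$, choose $M \in \cN(K)$ with $N' := N \cap M \neq N$.
Then $N/N'$ embeds in $K/M$, so it is a Lie group.
Apply Lemma~\ref{lem:Lie} to the $K/N'$-space $S/N'$, with $Y := S_0/N$ and $\pi$ given by $\theta\inv$.
It yields a trivialization of $S/N'$ covering $\theta$, contrary to maximality.
So $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Each point of $B \x I$ has a neighborhood $A \x J$, with $A$ closed and $J$ a compact interval, over which $X \cong S \x_K G$ with $K$ compact.
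In case (c), use one of the given tubes.
Since $X$ is strict, the $K$-space $S$ is stratified by Lemma~\ref{lem:constant}(1).
By Lemma~\ref{lem:compact} it has a trivialization, and this induces one of $X$ over $A \x J$.
Apply Lemma~\ref{lem:glue} with $\eta$ constant.
\end{proof}

\begin{cor}\label{cor:strict}
A stratified proper $G$-space $X$ of type $\cF$ over $B \x I$ is strict in each of these cases:
\begin{itemize}
\item[(1)] the continuous homomorphisms from $G$ to Lie groups separate points;
\item[(2)] (I) holds and $G$ is $\sigma$-compact;
\item[(3)] (I) holds and $X$ is isovariantly covered by $\cF$-tubes.
\end{itemize}
\end{cor}

\begin{proof}
We may assume that $B$ is a point.
Near each $t \in I$, choose a chart with compact group $K$, and let $S$ be its slice over a compact interval.
In cases (1) and (2), $S$ has one $K$-orbit type by Lemma~\ref{lem:constant}.
In case (3), take $K$ conjugate to the isotropy groups; then they all equal $K$ on $S$, by (I).
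By Lemmas~\ref{lem:compact} and~\ref{lem:glue}, $X$ has a trivialization, so it is strict.
\end{proof}

Case (1) includes Lie groups, compact groups and, by Gleason--Yamabe, almost connected locally compact groups.
We can now state the classification.

\begin{thm}\label{thm:main}
Let $G$ be any topological group, let $\cF \subseteq \cpt(G)$, and let $B$ be admissible.
Assume that $B$ is hereditarily paracompact, or that every member of $\cF$ is totally disconnected.
Then $f \mapsto f^*\sP$ is a bijection from the strict homotopy classes of maps $B \longra \sP/G$ to the isomorphism classes of proper $G$-spaces of type $\cF$ over $B$.

The word ``strict'' can be replaced by ``stratified'' if the continuous homomorphisms from $G$ to Lie groups separate points, or if $G$ is $\sigma$-compact and (I) holds.
\end{thm}

\begin{proof}
The correspondence is well defined by Theorem~\ref{thm:product}(a) or (b), injective by Theorem~\ref{thm:homotopy}, and surjective by Theorem~\ref{thm:exist}.
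The last assertion follows from Corollary~\ref{cor:strict}.
\end{proof}

\begin{thm}\label{thm:exact}
Let $G$ be any topological group, let $\cF \subseteq \cpt(G)$ satisfy (I), and let $B$ be admissible.
Assume that $B$ is hereditarily paracompact, or that (II) holds.
Then $f \mapsto f^*\sE$ is a bijection from the stratified homotopy classes of maps $B \longra \sE/G$ to the isomorphism classes of $G$-spaces over $B$ that are isovariantly covered by $\cF$-tubes.
\end{thm}

\begin{proof}
Stratified homotopies in $\sE/G$ are strict, by Corollary~\ref{cor:strict}(3).
Now argue as above, using Theorem~\ref{thm:product}(a) or (c).
\end{proof}

\begin{rem}
For $D=c$, every hereditarily paracompact space is admissible, so one model serves for all of them.
Both bijections preserve the orbit-type stratification of $B$, which may therefore be prescribed in advance.

Suppose $G$ is Lie and $\cF$ has no conjugate elements.
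Then $\cF$ is countable \cite[3.9]{KhanLie}, so we may take $\kappa = \aleph_0$ and $D=C$, and $\sE$ is metrizable.
By Remark~\ref{rem:Palais}, Theorem~\ref{thm:exact} for metrizable $B$ is then the classification \cite[4.7]{Khan}, with a different model.
\end{rem}

\section{Classifying maps: obstructions}

Suppose that pullback from some $G$-space $E$ classifies a class of $G$-spaces by stratified homotopy, over both $B$ and $B \x I$.
Then each stratified member over $B \x I$ is pulled back along a stratified homotopy, so its ends are isomorphic.
The same holds with ``strict'' throughout.
Thus an example with nonisomorphic ends rules out every model.

\subsection{Compact isotropy}

\begin{thm}\label{thm:counter}
There is a $G$-space $X$ over $B \x I$ that is isovariantly covered by $\cF$-tubes and has nonisomorphic ends, with
\begin{itemize}
\item[(1)] $B = I$ and $X$ stratified, if (I) fails;
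\item[(2)] $B$ compact Hausdorff and $X$ strict, if (II) fails.
\end{itemize}
\end{thm}

Part (2) compactifies a bundle that is not homotopy invariant.
Nontrivial circle bundles over contractible nonparacompact Hausdorff spaces are known \cite{Schroer}.
To handle all $G$, we diagonalize over a space of Mr\'owka--Isbell type.

\begin{proof}
(1) Let $H \in \cF$ be conjugate to a proper subgroup $H'$ of itself.
Form $S$ from $I^2 \x (H' \bs H)$ by collapsing the fiber over $(1,1)$ to a point, and put $X := S \x_H G$.
It is an $H$-tube, and all its isotropy groups are conjugate to $H$.
The end $X_0$ has a section with constant isotropy.
The end $X_1$ has none, by Lemma~\ref{lem:constant}(1).

(2) Let $H \leqslant K$ be conjugate into $\cF$, with $W := N_K(H)/H$ not totally disconnected.
Then $W/M$ has positive dimension for some $M \in \cN(W)$.
Pull back $W \longra W/M$ along a path with distinct endpoints, and apply Lemma~\ref{lem:compact} to the resulting free $M$-space over $I$.
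After a translation, this gives a path $w: I \longra W$ with $w(0) = 1 \neq w(1)$.
The group $W$ acts freely on the left of $H \bs K$ and of $H \bs G$, commuting with the right actions.

Choose an infinite cardinal $\lambda$ with $(\card\,G)^\lambda \leqslant \lambda^{\aleph_0}$.
If $\card\,G \leqslant 2^{\aleph_0}$, take $\lambda = \aleph_0$.
In general take $\lambda = \sup \lambda_n$, where $\lambda_0 = \card\,G$ and $\lambda_{n+1} = 2^{\lambda_n}$; then $(\card\,G)^\lambda \leqslant 2^\lambda = \prod_n 2^{\lambda_n} \leqslant \lambda^{\aleph_0}$.

Let $T$ be the set of finite sequences in $\lambda$, and let $A$ be the set of infinite ones.
For $a \in A$, write $a|n \in T$ for its initial segment of length $n$.
Topologize $U := T \sqcup A$ so that the points of $T$ are isolated and each
\[
V_a ~:=~ \{a\} \cup \{a|n \mid n \in \N\}
\]
is an open convergent sequence with limit $a$.
Distinct sets $V_a$ have finite intersection, so $U$ is locally compact Hausdorff.
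Let $B := U \cup \{\infty\}$ be its one-point compactification.

By the choice of $\lambda$, there is a surjection $a \mapsto s_a$ from $A$ onto the set of all functions $T \longra H \bs G$.
For each $a$, choose $\epsilon_a: \N \longra \{0,1\}$ such that the sequence
\[
w(\epsilon_a(n)) \cdot s_a(a|n)
\]
diverges in $H \bs G$.
If $s_a(a|n)$ diverges, take $\epsilon_a = 0$.
If it converges to $z$, let $\epsilon_a$ alternate; then there are subsequences converging to $z$ and to $w(1)z \neq z$.

Build a bundle over $U \x I$ with fiber $H \bs K$ by gluing each $V_a \x I \x (H \bs K)$ to $T \x I \x (H \bs K)$.
The gluing identifies $(a|n,t,z)$ in the latter with $(a|n,\, t,\, w(t\epsilon_a(n))z)$ in the former.
Adjoin a fixed point over each point of $\{\infty\} \x I$, whose basic neighborhoods are the preimages of neighborhoods in $B \x I$.
This gives a compact $K$-space $S$ over $B \x I$, and we put $X := S \x_K G$.

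Over $U \x I$, the space $X$ is the bundle with fiber $H \bs G$ and the same transition functions.
So $X$ is strict and isovariantly covered by $\cF$-tubes.
At $t=0$ the transition functions are trivial, so $X_0$ has a continuous section over $U$.
Any section of $X_1$ over $U$ restricts on $T$ to some $s_a$, and is then discontinuous at $a$.
Hence $X_0$ and $X_1$ are not isomorphic.
\end{proof}

For example, (I) fails for $\cF = \{\Z_p\}$ in $\Q_p \rtimes \Z$, where the generator acts by multiplication by $p$.
Condition (II) fails for $\cF = \{1,S^1\}$ in $S^1$.
So ``hereditarily paracompact'' in Bredon's theorem \cite[II:7.1]{Bredon} cannot be replaced by ``compact Hausdorff''.

Say that a class of $G$-spaces is \textbf{classifiable} over a class of bases if, for each cardinal, some model classifies it over all those bases whose weight is at most that cardinal.

\begin{cor}\label{cor:iff}
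Let $G$ be a topological group and $\cF \subseteq \cpt(G)$.
\begin{itemize}
\item[(1)] The spaces isovariantly covered by $\cF$-tubes are classifiable by stratified homotopy over hereditarily paracompact bases if and only if (I) holds.
They are so over paracompact bases if and only if (I) and (II) hold.
\item[(2)] If $G$ is $\sigma$-compact, the proper spaces of type $\cF$ are classifiable by stratified homotopy over hereditarily paracompact bases if and only if (I) holds.
\item[(3)] If $\cF$ is closed under subgroups, the proper spaces of type $\cF$ are classifiable by strict homotopy over paracompact bases if and only if every member of $\cF$ is totally disconnected.
\end{itemize}
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:main}, \ref{thm:exact} and~\ref{thm:counter}, taking $H=1$ in (II) for part (3).
\end{proof}

For Lie $G$, condition (I) is automatic.
So the Palais-proper spaces of type $\cF$ are classifiable over paracompact bases exactly when the groups $N_K(H)/H$ in (II) are all finite.

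\begin{rem}
Over any paracompact $B$ with $wB \leqslant \kappa$, strict homotopy classes of maps to $\sP/G$ still classify \emph{concordance} classes; compare \cite[Appendix~3]{BCH}.
That is, $f$ and $g$ are strictly homotopic if and only if $f^*\sP$ and $g^*\sP$ are isomorphic to the ends of a strict proper $G$-space of type $\cF$ over $B \x I$.
This follows from Theorem~\ref{thm:exist} for $B \x I$ and Theorem~\ref{thm:homotopy}.
\end{rem}

\begin{rem}
Without $\sigma$-compactness, (I) does not make stratified proper spaces strict.
Let $K := (\Z/2)^\R$ and $G := K \rtimes \R$, where $\R$ is discrete and shifts the factors $H_t \cong \Z/2$.
The set $\{(t,h) \mid h \in H_t\}$ is closed in $I \x K$, so $S := \{(t,H_tk) \mid t \in I,\ k \in K\}$ is a Hausdorff quotient of $I \x K$.
Then $S \x_K G$ has a single orbit type, but it is not strict by Lemma~\ref{lem:constant}(1).
For the class of all proper spaces, we do not have a group-theoretic criterion as in Corollary~\ref{cor:iff}(2) for arbitrary $G$, nor one as in Corollary~\ref{cor:iff}(3) for arbitrary $G$ and $\cF$.
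\end{rem}

\subsection{Noncompact isotropy}

Every noncompact locally compact group has a noncompact $\sigma$-compact open subgroup.
So the next result excludes, for locally compact $G$, every family that is closed under subgroups and has a noncompact member.

\begin{prop}\label{prop:noncompact}
Let $K$ be a noncompact $\sigma$-compact subgroup of a locally compact group $G$.
Let $B := \{0\} \cup \{1/n \mid n \geqslant 1\}$.
There is a strict $G$-space over $B \x I$, isovariantly covered by $\{1,K\}$-tubes, whose ends are not isomorphic.
\end{prop}

\begin{proof}
There is a continuous subadditive function $\ell: K \longra [0,\infty)$ with $\ell(1)=0$ and compact sublevel sets \cite[4.A.2]{CH}.
Let $S$ be the union of the free $K$-space $(B-\{0\}) \x I \x K$ and the trivial $K$-space $\{0\} \x I$.
Define $\rho(b,t,k) := bt\,\ell(k)$ and $\rho(0,t) := 0$.
Give $S$ the topology generated by the open sets of the free part, the function $\rho$, and the projection to $B \x I$.
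The action is continuous, since $\rho(sk) \leqslant \rho(s) + b\,\ell(k)$ for $s$ over $(b,t)$.
The section $(b,t) \mapsto (b,t,1)$ extends continuously to $b=0$, so the orbit space is $B \x I$.

Put $X := S \x_K G$.
It is Hausdorff, since its free part is open and Hausdorff, and all other pairs of points are separated in $B \x I \x (K \bs G)$.
The section shows that $X$ is strict.
Its free part is a $1$-tube, and $X$ itself is a $K$-tube.

Let $V$ be a relatively compact open neighborhood of $1$ in $G$.
In $X_1$, the open set $\{\rho<1\}V$ contains a point over $b=0$, and it meets each free orbit in a relatively compact set.
In $X_0$, every neighborhood of a point over $b=0$ contains a copy of a coset $Kg$ in some free orbit.
So the ends are not isomorphic.
\end{proof}

\begin{rem}
Take $G=K=\Z$ and $\cF = \{1,G\}$.
In any pullback of Khan's model, each fixed point has a base of invariant neighborhoods, which is false in $X_1$.
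So the existence theorem \cite[2.1]{Khan} needs a further hypothesis when the isotropy is noncompact.
This is why we proved Theorem~\ref{thm:exist} directly.
\end{rem}

\end{document}
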